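\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}_1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pin}{\mathring{\Psi}}

\title{On the convergence of the diagram sum for\\ a photon between two electrons\\ in 1+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Frolov, Leigh and Tahvildar-Zadeh that the ``leaky boundary'' evolutions of a photon between two electrons in one space dimension converge to the unitary evolution defined by contact boundary conditions. When the electron mass is zero, the evolution is free motion followed by a reordering of the particles, with at most two collisions. The mass is then restored by Duhamel's formula. It is also shown that the diagrams with $N$ bounces decay factorially in $N$, so that their sum converges absolutely.
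\end{abstract}

\section{Introduction}

\epigraph{\em \dots there are strong indications that non-zero masses will not change the results.}{\textbf{M. Lienert, S. Petrat and R. Tumulka,}\\ \textit{Multi-Time Wave Functions (2017)}}

These words from \cite{LPT} concern massless Dirac particles on a line with contact interactions, a model solved explicitly by Lienert \cite{Li} and by Lienert and Nickel \cite{LN15}. Masses were later included in \cite{LN20}, and in the electron-photon model of Kiessling, Lienert and Tahvildar-Zadeh \cite{KLT}. Frolov, Leigh and Tahvildar-Zadeh \cite{FLT} then placed one photon between two massive electrons. Here the mass does bring in something new. There is no bound on the number of bounces in a given time, and the wave function is formally an infinite sum of Feynman-like diagrams.

To give this sum a meaning, the authors of \cite{FLT} let the boundary absorb the wave function when the electrons are within distance $\epsilon$ of each other. Their main theorem \cite[Theorem 5.3]{FLT} says that these leaky evolutions converge, as $\epsilon\to0$, to the unitary group of the contact Hamiltonian. They build the leaky evolution in time steps of length $\epsilon/2$ from Bessel-function solutions of Goursat problems. They then use the Lumer--Phillips theorem, the classification of maximally dissipative extensions, a computation of deficiency spaces, and Kurtz's approximation theorem. We know of no other proof.

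The purpose of this paper is to show that none of these tools is needed. Without the mass there are at most two collisions, the propagator is given by a one-line formula, and one can read off from that formula what the leak does. The mass is a bounded perturbation, and the only results needed to put it back are Gronwall's inequality and Stone's theorem. Informally, we prove the following (see Theorem~\ref{thm:main} for the exact statement).

\bigskip
\noindent{\bf Main Result:} {\em The contact Hamiltonian is self-adjoint. For all square-integrable initial data, the leaky evolutions exist, are unique, and converge in $L^2$ to the unitary evolution it generates. That evolution is also the absolutely convergent sum of the diagrams with $N=0,1,2,\dots$ bounces.}
\bigskip

\begin{remark}
The model, the leaky boundary conditions and the convergence theorem are due to \cite{FLT}, where the mass is also split off as a bounded perturbation when the deficiency spaces are computed. Solving the massless problem along characteristics is the method of \cite{Li,LN15}, and the mass term is handled by a fixed-point argument in \cite{LN20}. That colliding identical points on a line are free points relabeled is classical \cite{Ha,Je}. Our expansion in the mass is the Dyson--Phillips series \cite{Ph}, which for the Dirac equation on a line is Feynman's sum over zigzag paths \cite[Sect.~2-4]{FH}. Traces along characteristics, and expansions in the number of boundary reflections, are developed for general transport equations in \cite{AL}. What we add is the way these ideas are combined, together with the estimates \eqref{eq:leak}, \eqref{eq:factorial} and \eqref{eq:rate}. No result of the works just cited is assumed below.
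\end{remark}

Section 2 sets up the model. Section 3 solves it for massless electrons. In Section 4 we restore the mass and prove the main result, and Section 5 is a summary. The Appendix recalls the elementary facts about traces that we use.

\section{Preliminaries}

\subsection{The three-body wave function and its Hamiltonian}
Like the main theorem of \cite{FLT}, we work at equal times. We list the positions from left to right, $x=(x_1,x_2,x_3)=(s_{\mathrm{e}_1},s_{\mathrm{ph}},s_{\mathrm{e}_2})$. The configuration space and its two faces are
\[
\cS=\{x\in\R^3: x_1<x_2<x_3\},\qquad \cC_j=\{x\in\partial\cS: x_j=x_{j+1}\},\quad j=1,2 .
\]
The eight components $\psi_{\varsigma_0\varsigma_1\varsigma_2}$ of the wave function in \cite{FLT} will be labeled by the velocities with which they are transported:
\[
\Psi(x,v):=\psi_{\varsigma_0\varsigma_1\varsigma_2}(x),\qquad v=(v_1,v_2,v_3):=-(\varsigma_1,\varsigma_0,\varsigma_2).
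\]
Thus $\Psi$ is a scalar function on $X:=\cS\times\{\pm1\}^3$, and $\cH:=L^2(X)=L^2(\cS,\mathbb{C}^8)$, with norm $\|\cdot\|$. With $\omega=m_{\mathrm e}/\hbar\ge0$, the Hamiltonian of \cite{FLT} reads
\begin{gather*}
\hat H=\hbar\,(-i\,v\cdot\nabla+K),\qquad D(\hat H)=C_c^\infty(\cS,\mathbb{C}^8),\\
(K\Psi)(x,v)=\omega\,\Psi\big(x,(-v_1,v_2,v_3)\big)+\omega\,\Psi\big(x,(v_1,v_2,-v_3)\big).
\end{gather*}
The mass term $K$ reverses the velocity of one electron. It is symmetric and $\|K\|\le2\omega$. Hence $\hat H^*$ is given by the same expression, on the domain of all $f\in\cH$ whose distributional derivative $v\cdot\nabla f$ lies in $\cH$.

\subsection{Boundary conditions}
Fix phases $\theta_1,\theta_2\in\R$. For $0<\epsilon<\infty$ let $\mu_\epsilon:(0,\infty)\to[0,1]$ be a smooth function equal to $0$ on $(0,\epsilon]$ and to $1$ on $[2\epsilon,\infty)$. Put $\mu_0\equiv1$ and $\mu_\infty\equiv0$. When $x\in\cC_j$ and $(v_j,v_{j+1})=(+1,-1)$, let $v'$ denote $v$ with these two entries exchanged. The boundary condition is that for almost all such $(x,v)$
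\begin{equation}\label{eq:BC}
\Psi(x,v')=e^{i\theta_j}\mu_\epsilon(x_3-x_1)\,\Psi(x,v).
\end{equation}
In the original labels this is $\psi_{-+\varsigma_2}=e^{i\theta_1}\mu_\epsilon\psi_{+-\varsigma_2}$ on $\cC_1$ and $\psi_{+\varsigma_1-}=e^{i\theta_2}\mu_\epsilon\psi_{-\varsigma_1+}$ on $\cC_2$. The contact Hamiltonian $\tilde H$ is the restriction of $\hat H^*$ to
\begin{equation}\label{eq:dom}
D(\tilde H):=\{\Psi\in D(\hat H^*): \Psi\text{ satisfies \eqref{eq:BC} with }\epsilon=0\}.
\end{equation}

Boundary values are the usual traces for a first-order operator. Let $\Omega\subset\R^n$ be an open convex polyhedron and $e\neq0$ a vector. A \emph{chord} is the intersection of $\Omega$ with a line parallel to $e$. For $u,g\in L^2(\Omega)$ we have (see the Appendix):
\begin{itemize}
\item[(T)] $e\cdot\nabla u=g$ in distributions if and only if, on almost every chord, $s\mapsto u(y+se)$ agrees a.e.\ with a locally absolutely continuous function with derivative $g(y+se)$. The limits of this function at the finite endpoints of the chords are the \emph{traces} of $u$ on the faces transversal to $e$. They depend continuously on $(u,g)$, as elements of $L^2_{\rm loc}$ of each open face.
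\end{itemize}
The velocities $v$ and $v'$ in \eqref{eq:BC} are transversal to $\cC_j$, so \eqref{eq:dom} makes sense. Applied in spacetime with $e=(1,v)$, (T) also gives meaning to the following definition.

\begin{definition}
Let $\epsilon\in[0,\infty]$ and $\Pin\in\cH$, and let $\Psi$ and $F$ belong to $L^2((0,T)\times X)$ for every $T>0$. We say that $\Psi$ \textbf{solves} $\mathrm{P}_\epsilon(\Pin,F)$ if $(\partial_t+v\cdot\nabla)\Psi=F$ in distributions on $(0,\infty)\times\cS$, the trace of $\Psi$ at $t=0$ is $\Pin$, and its traces on $(0,\infty)\times\cC_j$ satisfy \eqref{eq:BC}.
\end{definition}

The equation $i\hbar\partial_t\Psi=\hat H\Psi$ is the case $F=-iK\Psi$. So the \emph{leaky initial-boundary value problem} (IBVP) of \cite{FLT} asks for a $\Psi$ that solves $\mathrm{P}_\epsilon(\Pin,-iK\Psi)$.

\section{The Massless Three-Body System}

\subsection{The collision flow}
Given $z=(x,v)\in X$, let three points move freely along $x_i+tv_i$, passing through one another. At time $t$, list the three pairs (position, velocity) in order of increasing position, and call the result $\phi_tz\in X$. The photon is always the point in the middle. The state $\phi_tz$ is defined except when two positions coincide, which we call a \emph{collision}.

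If the three velocities are equal there are no collisions, and we set $d(z):=\infty$. Otherwise exactly two of the points have the same velocity, and we let $d(z)>0$ be the distance between those two.

\begin{lemma}\label{lem:flow}
The maps $\phi_t$ form a group of measure-preserving transformations of $X$, modulo null sets. Each orbit has at most two collisions. At each of them it arrives at some $(x,v)$ with $x\in\cC_j$ and $(v_j,v_{j+1})=(+1,-1)$, it continues from $(x,v')$, and $x_3-x_1=d(z)$.
\end{lemma}

\begin{proof}
Free motion does not depend on the order in which the points are listed, so $\phi_{t+s}=\phi_t\phi_s$ wherever both sides are defined. Each $\phi_t$ is defined off finitely many planes, has inverse $\phi_{-t}$, and is piecewise a translation followed by a permutation of coordinates. Hence it preserves measure.

If $d(z)<\infty$, two world lines are parallel at distance $d(z)>0$, and the third crosses each of them once. At a crossing the three positions take exactly two values, which are $d(z)$ apart, and a right-mover and a left-mover exchange places. As $t$ runs through $\R$, the velocities run through one of the sequences
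\begin{equation}\label{eq:chains}
(+,-,-)\xrightarrow{\cC_1}(-,+,-)\xrightarrow{\cC_2}(-,-,+),\qquad
(+,+,-)\xrightarrow{\cC_2}(+,-,+)\xrightarrow{\cC_1}(-,+,+).
\end{equation}
This proves the remaining assertions.
\end{proof}

\subsection{The massless propagator}
For $t\ge0$ let $w^\epsilon_t(z)$ be the product of the factors $e^{i\theta_j}\mu_\epsilon(d(z))$, one for each collision of the orbit of $z$ during $(0,t)$, where $\cC_j$ is the face on which that collision occurs. Define $S_\epsilon(t):\cH\to\cH$ by
\begin{equation}\label{eq:S}
\big(S_\epsilon(t)f\big)(\phi_tz):=w_t^\epsilon(z)\,f(z).
\end{equation}
Let $P_\epsilon$ be multiplication by the indicator function of $\{z\in X: d(z)<2\epsilon\}$.

\begin{lemma}\label{lem:S}
Each $S_\epsilon$ is a strongly continuous contraction semigroup, and $S_0(t)$ is unitary. For $0<\epsilon<\infty$, $t\geq0$ and $f\in\cH$,
\begin{equation}\label{eq:leak}
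\|S_\epsilon(t)f-S_0(t)f\|\le\|P_\epsilon f\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $w^\epsilon_{t+s}(z)=w^\epsilon_s(z)\,w^\epsilon_t(\phi_sz)$ a.e., $|w_t^\epsilon|\le1$, and $|w^0_t|=1$. By Lemma~\ref{lem:flow} this gives the semigroup law, contractivity, and unitarity of $S_0(t)$. If $f\in C_c(X)$, then $S_\epsilon(t)f(x,v)=f(x-tv,v)$ for small $t$, and strong continuity follows by density. Finally, if there are $m$ collisions during $(0,t)$, then $|w_t^\epsilon(z)-w_t^0(z)|=1-\mu_\epsilon(d(z))^m$. This is at most $1$, and it vanishes unless $d(z)<2\epsilon$.
\end{proof}

The next lemma will be used twice: once to solve the IBVP, and once to prove self-adjointness.

\begin{lemma}\label{lem:duhamel}
Let $\Pin\in\cH$, and let $\Psi,F\in L^2((0,T)\times X)$ for every $T>0$. Then $\Psi$ solves $\mathrm{P}_\epsilon(\Pin,F)$ if and only if, for almost every $t>0$,
\begin{equation}\label{eq:duhamel}
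\Psi(t)=S_\epsilon(t)\Pin+\int_0^tS_\epsilon(t-s)F(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Consider the eight copies of $(0,\infty)\times\cS$ indexed by $v$, with chords in the direction $(1,v)$. By Lemma~\ref{lem:flow}, each curve $t\mapsto(t,\phi_tz)$ is a chain of at most three chords. The first starts at $(0,z)$, and consecutive ones end and begin at the two boundary points that \eqref{eq:BC} relates.

The map $(t,z)\mapsto(t,\phi_tz)$ is a measure-preserving bijection modulo null sets. A family of chords is null exactly when its union is null, and a subset of a transversal face is null exactly when the chords meeting it are. By Fubini's theorem, a condition therefore holds on almost every chord, or at almost every endpoint, exactly when it holds all along almost every curve.

Put $u_z(t):=\Psi(t,\phi_tz)$. By (T), $\Psi$ solves $\mathrm{P}_\epsilon(\Pin,F)$ if and only if, for almost every $z$, the function $u_z$ has a representative that is locally absolutely continuous between collisions and satisfies
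\[
u_z'(t)=F(t,\phi_tz),\qquad u_z(0+)=\Pin(z),\qquad u_z(\tau+)=e^{i\theta_j}\mu_\epsilon(d(z))\,u_z(\tau-)
\]
at each time $\tau>0$ of a collision on $\cC_j$. Integrating over the at most three intervals in turn, we see that this scalar problem has exactly one solution,
\[
u_z(t)=w_t^\epsilon(z)\,\Pin(z)+\int_0^t w^\epsilon_{t-s}(\phi_sz)\,F(s,\phi_sz)\,ds .
\]
By \eqref{eq:S}, this is \eqref{eq:duhamel} evaluated at $\phi_tz$.
\end{proof}

\section{IBVP for the Massive Three-Body System}

\subsection{Feynman-like diagrams}
In a diagram of \cite{FLT} the particles propagate freely, with their masses, and at each bounce the wave arriving at the boundary supplies the data for the wave that leaves it. Written out, the rule is as follows.

\begin{definition}\label{def:diagrams}
Set $\Psi^{[-1]}:=0$. For $N\ge0$, the \textbf{sum of the diagrams with $N$ bounces} is the function $\Psi^{[N]}$, lying in $L^2((0,T)\times X)$ for every $T$, such that $(\partial_t+v\cdot\nabla)\Psi^{[N]}=-iK\Psi^{[N]}$, the initial trace is $\Pin$ for $N=0$ and zero for $N\geq1$, and, in the notation of \eqref{eq:BC},
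\[
\Psi^{[N]}(t,x,v')=e^{i\theta_j}\,\Psi^{[N-1]}(t,x,v)\qquad\text{on }(0,\infty)\times\cC_j .
\]
\end{definition}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $\Pin\in\cH$; for example, let $\Pin$ be bounded and compactly supported.
\begin{enumerate}
\item[(a)] For each $\epsilon\in[0,\infty]$ the leaky IBVP has a unique solution $\Psi_\epsilon(t)=U_\epsilon(t)\Pin$. It is continuous in $t$ with values in $\cH$, and $U_\epsilon(t)$ is a bounded operator.
\item[(b)] $\tilde H$ is a self-adjoint extension of $\hat H$, and $U_0(t)=e^{-it\tilde H/\hbar}$.
\item[(c)] $\lim_{\epsilon\to0}U_\epsilon(t)\Pin=e^{-it\tilde H/\hbar}\Pin$ in $\cH$, uniformly for $t$ in bounded subsets of $[0,\infty)$.
\item[(d)] The $\Psi^{[N]}$ exist and are unique, $e^{-it\tilde H/\hbar}\Pin=\sum_{N\ge0}\Psi^{[N]}(t)$ for $t\geq0$, and
\begin{equation}\label{eq:factorial}
\|\Psi^{[N]}(t)\|\le e^{2\omega t}\,\frac{(2\omega t)^{N-2}}{(N-2)!}\,\|\Pin\|\qquad(N\ge2).
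\end{equation}
\end{enumerate}
\end{theorem}

Parts (a)--(c) contain \cite[Theorem 5.3]{FLT}, where convergence of the diagram sum means the limit in (c). Part (d) shows that the sum also converges as an ordinary series. The proof has one step for each part.
\begin{itemize}
\item[] STEP 1. We turn the IBVP into a Volterra equation and iterate it.
\item[] STEP 2. We identify the generator of $S_0$ by applying Lemma~\ref{lem:duhamel} to time-independent functions.
\item[] STEP 3. We combine \eqref{eq:leak} with Gronwall's inequality.
\item[] STEP 4. We sort the terms of the iteration by their number of collisions.
\end{itemize}

\paragraph{Step 1 in the proof of Thm.~\ref{thm:main}:}
By Lemma~\ref{lem:duhamel}, the leaky IBVP is equivalent to
\begin{equation}\label{eq:volterra}
\Psi(t)=S_\epsilon(t)\Pin-i\int_0^tS_\epsilon(t-s)K\Psi(s)\,ds .
\end{equation}
The right side is continuous in $t$, so every solution is continuous after a change on a null set of times. The norm $\delta(t)$ of the difference of two solutions obeys $\delta(t)\le2\omega\int_0^t\delta$, so it vanishes by Gronwall's inequality. For existence, define
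\begin{equation}\label{eq:dyson}
D_0(t):=S_\epsilon(t),\qquad D_{n+1}(t)f:=-i\int_0^tS_\epsilon(t-s)KD_n(s)f\,ds .
\end{equation}
By induction $\|D_n(t)\|\le(2\omega t)^n/n!$. So $U_\epsilon(t):=\sum_nD_n(t)$ converges locally uniformly in $t$, and $U_\epsilon(t)\Pin$ solves \eqref{eq:volterra}. This proves (a).

\paragraph{Step 2 in the proof of Thm.~\ref{thm:main}:}
Setting $S_0(-t):=S_0(t)^*$ extends $S_0$ to a strongly continuous unitary group. By Stone's theorem \cite[Theorems VIII.7, VIII.8]{RS}, $S_0(t)=e^{-itL}$ for a self-adjoint $L$, and $f\in D(L)$ exactly when $t^{-1}(f-S_0(t)f)$ has a limit as $t\to0$, the limit being $iLf$. Consequently, for $f,g\in\cH$, we have $f\in D(L)$ and $iLf=g$ if and only if
\[
f=S_0(t)f+\int_0^tS_0(t-s)g\,ds\qquad\text{for all }t>0 .
\]
Both sides are continuous in $t$. By Lemma~\ref{lem:duhamel}, this identity therefore says that the time-independent function $\Psi(t)\equiv f$ solves $\mathrm{P}_0(f,g)$. That in turn says that $v\cdot\nabla f=g$ and that $f$ satisfies \eqref{eq:BC} with $\epsilon=0$. Hence
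\[
D(L)=D(\tilde H),\qquad L=-i\,v\cdot\nabla,\qquad \tilde H=\hbar(L+K).
\]
Since $K$ is bounded and symmetric, $\tilde H$ is self-adjoint. It extends $\hat H$ because test functions have zero traces.

For $\Pin\in D(L)$, integrating the derivative of $s\mapsto S_0(t-s)e^{-is(L+K)}\Pin$ over $[0,t]$ shows that $e^{-it(L+K)}\Pin$ solves \eqref{eq:volterra} with $\epsilon=0$. By density this holds for all $\Pin\in\cH$. The uniqueness in Step 1 now gives (b).

\paragraph{Step 3 in the proof of Thm.~\ref{thm:main}:}
Subtracting the equations \eqref{eq:volterra} for $\Psi_\epsilon$ and $\Psi_0$ gives
\begin{align*}
(\Psi_\epsilon-\Psi_0)(t)={}&(S_\epsilon-S_0)(t)\Pin-i\int_0^t(S_\epsilon-S_0)(t-s)K\Psi_0(s)\,ds\\
&-i\int_0^tS_\epsilon(t-s)K(\Psi_\epsilon-\Psi_0)(s)\,ds .
\end{align*}
We bound the first line by \eqref{eq:leak} and the second by $2\omega\int_0^t\|\Psi_\epsilon-\Psi_0\|$. Gronwall's inequality yields
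\begin{equation}\label{eq:error}
\sup_{0\le t\le T}\|\Psi_\epsilon(t)-\Psi_0(t)\|\le e^{2\omega T}\Big(\|P_\epsilon\Pin\|+\int_0^T\|P_\epsilon K\Psi_0(s)\|\,ds\Big).
\end{equation}
Because $d>0$ everywhere on $X$, we have $P_\epsilon f\to0$ for every $f\in\cH$ as $\epsilon\to0$. The right side of \eqref{eq:error} thus tends to zero by dominated convergence. Together with (b), this proves (c).

\paragraph{Step 4 in the proof of Thm.~\ref{thm:main}:}
Take $\epsilon=0$ and add the same number $\alpha\in\R$ to both phases $\theta_1,\theta_2$. Write $S^\alpha$, $D_n^\alpha$ and $\Psi^\alpha$ for the resulting propagator, iterates and solution. By \eqref{eq:S},
\[
S^\alpha(t)=\sum_{m=0}^2e^{im\alpha}S^{(m)}(t),
\]
where $S^{(m)}(t)$ is the part of $S_0(t)$ carried by the orbits with exactly $m$ collisions during $(0,t)$.

Let $k(v):=1+(v_1-v_3)/2\in\{0,1,2\}$ be the number of electrons moving toward the photon. By \eqref{eq:chains} each collision lowers $k$ by one, whereas $K$ changes $k$ by $\pm1$. Hence a product $S^{(m_n)}K\cdots KS^{(m_0)}$ with $n$ factors $K$ vanishes if $m_0+\dots+m_n>n+2$. It follows from \eqref{eq:dyson} that
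\[
D_n^\alpha(t)=\sum_{N=0}^{n+2}e^{iN\alpha}D_{n,N}(t),\qquad \|D_{n,N}(t)\|\le\frac{(2\omega t)^n}{n!}.
\]
The bound holds because $D_{n,N}(t)$ is a Fourier coefficient of $\alpha\mapsto D^\alpha_n(t)$. Since $\sum_n(n+3)(2\omega t)^n/n!<\infty$, we may rearrange:
\[
\Psi^\alpha(t)=\sum_{N\ge0}e^{iN\alpha}\Phi_N(t),\qquad \Phi_N(t):=\sum_{n\ge\max(N-2,\,0)}D_{n,N}(t)\Pin ,
\]
with absolute convergence, uniformly in $\alpha$ and in bounded $t$. Setting $\alpha=0$ gives the expansion in (d), and $\sum_{n\ge p}y^n/n!\le e^yy^p/p!$ gives \eqref{eq:factorial}, once we know that $\Phi_N=\Psi^{[N]}$.

To see this, note that $\Phi_N=\frac1{2\pi}\int_0^{2\pi}e^{-iN\alpha}\Psi^\alpha\,d\alpha$, and that the same integral vanishes for $N=-1$. Both $\Psi^\alpha$ and $(\partial_t+v\cdot\nabla)\Psi^\alpha=-iK\Psi^\alpha$ are continuous in $\alpha$ with values in $L^2((0,T)\times X)$. By (T), traces therefore commute with the integral over $\alpha$. Taking the $N$-th Fourier coefficient of the equation for $\Psi^\alpha$, of its initial condition, and of its boundary condition
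\[
\Psi^\alpha(t,x,v')=e^{i\alpha}e^{i\theta_j}\Psi^\alpha(t,x,v),
\]
we obtain exactly the conditions of Definition~\ref{def:diagrams}. Finally, given $\Psi^{[N-1]}$, two candidates for $\Psi^{[N]}$ differ by a solution of the IBVP with $\epsilon=\infty$ and zero initial data, which vanishes by (a). This proves (d) and completes the proof of Theorem~\ref{thm:main}. \qed

\bigskip
For the initial data considered in \cite{FLT}, the estimate \eqref{eq:error} also gives a rate.

\begin{corollary}
If $|\Pin|\le M$ on $X$ and $\Pin$ vanishes for $x\notin[-R,R]^3$, then
\begin{equation}\label{eq:rate}
\big\|U_\epsilon(t)\Pin-e^{-it\tilde H/\hbar}\Pin\big\|\le7M(R+t)\,e^{4\omega t}\sqrt\epsilon .
\end{equation}
\end{corollary}

\begin{proof}
On $L^\infty(X)$, $S_0(s)$ is a contraction and $K$ has norm at most $2\omega$. Also, all points move at unit speed. So \eqref{eq:dyson} shows that $|\Psi_0(s)|\le Me^{2\omega s}$ and that $\Psi_0(s)$ vanishes for $x\notin[-R-s,R+s]^3$. The part of $\{d<2\epsilon\}$ with $x\in[-R-t,R+t]^3$ has measure at most $6\cdot2\epsilon\cdot4(R+t)^2$. Hence the bracket in \eqref{eq:error}, with $T=t$, is at most $\sqrt{48\epsilon}\,(R+t)Me^{2\omega t}$.
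\end{proof}

\begin{remark}
Nothing changes if one requires the traces in \eqref{eq:dom} to be square-integrable on all of $\cC_j$. Indeed, after the constant phases at the two collisions are removed, an element of $D(\tilde H)$ is a function $u\in H^1(\R)$ along almost every complete orbit. The inequality $\sup|u|^2\le\|u\|^2_{H^1}$, integrated over the orbits, bounds the traces in $L^2(\cC_j)$.
\end{remark}

\section{Summary and Outlook}
We have reproved the convergence theorem of \cite{FLT} from the explicit massless propagator \eqref{eq:S}. Two facts about three points moving on a line carry the argument. The leak affects only those states in which two points with equal velocity are closer than $2\epsilon$, and these sets shrink to the empty set. Moreover, an electron that has been hit cannot be hit again until the mass term reverses it, so that $N$ bounces cost at least $N-2$ powers of the mass.

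We have treated the equal-time evolution only; the passage from it to the multi-time wave function is discussed in \cite{FLT}. Since reordering makes sense for any number of points, it would be natural to try the same method on longer chains of electrons and photons.

\section*{\centering APPENDIX}
\appendix
\section{Traces along chords}
We recall the proof of (T). Choose linear coordinates $(s,y)$ in which $e\cdot\nabla=\partial_s$, and cover $\Omega$ by countably many open boxes $I\times Q\subset\Omega$. Suppose that $\partial_su=g$ in distributions. Test this against products $\varphi(s)\chi(y)$, with $\chi\in C_c^\infty(Q)$ arbitrary and $\varphi$ in a countable $C^1$-dense subset of $C_c^\infty(I)$. For almost every $y$, we find that $g(\cdot,y)$ is the distributional derivative of $u(\cdot,y)$ on $I$. Thus $u(\cdot,y)$ agrees a.e.\ with a primitive of $g(\cdot,y)$. The converse follows by integrating by parts on each chord and applying Fubini's theorem.

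On almost every chord $g$ is square-integrable, so the primitive has a limit at each finite endpoint. If a chord of length at least $\ell$ starts at $s=0$, then
\[
|u(0+,y)|^2\le\frac2\ell\int_0^\ell|u(s,y)|^2\,ds+2\ell\int_0^\ell|g(s,y)|^2\,ds ,
\]
and likewise at a final endpoint. On a compact part of an open transversal face one value of $\ell$ serves for all chords. Integrating over $y$ gives the continuity asserted in (T).

\end{document}
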